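\documentclass{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kb}{\bar k}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}
\title[Sprays and the Hilbert property]
{Sprays of curves and the Hilbert property \\ of Fano threefolds}
\author{Claude}
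\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 12E25, 14J45; secondary 14M22, 32Q56}
\keywords{Hilbert property, thin sets, Fano threefolds, sprays,
rationally connected varieties, transversality}

\begin{abstract}
We prove that every smooth Fano threefold over a number field, with the
possible exception of the sextic double solids, has the Hilbert property
over a finite extension of that field. The proof rests on an irreducibility
theorem for rationally connected varieties which carry enough sprays of
curves of genus at most one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $k$ is a number field, $\kb\subset\C$ is its algebraic
closure, and a {\em variety} is a geometrically integral quasi-projective
scheme over a field. A set of rational points on a $k$-variety $Y$ is
{\em thin} if it lies in a finite union of sets of two kinds: the sets
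$Z(k)$ for closed subsets $Z\ne Y$, and the sets $\pi(Y'(k))$, where $Y'$ is
integral and $\pi\colon Y'\to Y$ is dominant and generically finite of degree
at least two. Our subject is the following property, introduced by
Colliot-Th\'el\`ene and Sansuc \cite{CS} (see chapter 3 of \cite{Se} and the
survey \cite{FJ}).

\smallskip
\textbf{Hilbert property}: {\em The set $Y(k)$ is not thin.}
\smallskip

It is birationally invariant, and Hilbert's irreducibility theorem says that
it holds for $\P^n$. It is much stronger than Zariski density of $Y(k)$. For
instance, the points furnished by a unirational parametrization of finite
degree $>1$ are dense but thin. Since $Y(k)$ may be empty, the natural
geometric notion is the following one.

\smallskip
\textbf{Potential Hilbert property}: {\em There is a finite extension $k'/k$
such that $Y_{k'}$ has the Hilbert property.}
\smallskip

Conjectures of Campana \cite{Ca2} and of Corvaja and Zannier \cite{CZ} predict
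that every smooth projective rationally connected variety has the potential
Hilbert property. This is clear in dimension at most two, where such varieties
are geometrically rational, so the first test is the class of Fano threefolds.
Harris and Tschinkel \cite{HT} and Bogomolov and Tschinkel \cite{BT} established
potential {\em density} of rational points on all smooth Fano threefolds except
the {\em sextic double solids}, that is, the double covers of $\P^3$ branched
along a smooth sextic. We prove the conjecture in the same range.

\begin{theorem}\label{t1.1}
Let $X$ be a smooth Fano threefold over a number field $k$. If $X_{\kb}$ is not
a sextic double solid, then $X$ has the potential Hilbert property.
\end{theorem}

The theorem covers every smooth member of $104$ of the $105$ deformation
families. Among them are the quartic threefolds and the double Veronese cones,
whose general members are not known to be unirational.

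Theorem \ref{t1.1} is deduced from a criterion in terms of sprays. A spray in
the sense of Gromov \cite{Gr} assigns to each point $y\in Y$ a map from a vector
space to $Y$ which sends the origin to $y$. Forstneri\v c \cite{Fo} considered
finite families of sprays whose derivatives together span the tangent spaces.
We ask for less in three respects. Our {\em curve sprays} are defined only for
general $y$. Their source is either $\P^1$ or an elliptic curve of positive
rank. Finally, a family of curve sprays is {\em generating} as soon as its
velocity fields span the tangent space together with their Lie brackets. The
precise notions are in definition \ref{def1}.

\begin{theorem}\label{t1.2}
Let $Y$ be a smooth projective variety over $k$. If $Y_{\kb}$ is rationally
connected and has a generating family of curve sprays, then $Y$ has the
potential Hilbert property.
\end{theorem}

A more precise statement is theorem \ref{t4.1}. Following Kusakabe and Miyazaki
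\cite{KM}, a complex manifold $Y$ as above is {\em rationally elliptic} if there
is a rational map $s\colon Y\times\A^r\dashrightarrow Y$ with $s(y,0)=y$ such
that, for general $y$, the map $s(y,\cdot)$ is regular and submersive at $0$.
This class contains all algebraically elliptic projective manifolds and all
their smooth projective birational models.

\begin{corollary}\label{c1.3}
If $Y$ is a smooth projective variety over $k$ and $Y_\C$ is rationally
elliptic, then $Y$ has the potential Hilbert property.
\end{corollary}

Sprays of genus one give the following result in every dimension.

\begin{theorem}\label{t1.4}
Let $X$ be a smooth projective $k$-variety of dimension $n\ge3$. Then $X$ has
the potential Hilbert property if $X_{\kb}$ is one of the following:
\begin{itemize}
\item[(a)] a Fano manifold of Picard number one with a globally generated
vector bundle $\cV$ of rank $n-1$ such that $\det\cV\simeq\cO(-K_X)$ and
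$c_{n-1}(\cV)\neq0$;
\item[(b)] a quartic hypersurface in $\P^{n+1}$;
\item[(c)] a del Pezzo manifold of degree one.
\end{itemize}
\end{theorem}

We turn to earlier work. Demeio \cite{De} proved the Hilbert property for smooth
cubic hypersurfaces with a rational point. Streeter \cite{St} proved it for
double conic bundles and for certain del Pezzo varieties; see also \cite{DSW}
for del Pezzo surfaces of degree two. These results require no field extension,
and they already give theorem \ref{t1.1} for cubic threefolds, for some further
del Pezzo threefolds, and for varieties birational to these. To our knowledge
the theorem was not known for the index one families of genus $3$ to $6$, in
particular for smooth quartics.

The use of several elliptic fibrations together with the theorems of Faltings
and Merel is due to Corvaja and Zannier \cite{CZ}, who treated the Fermat quartic
surface. Demeio \cite{De} developed it into a criterion for surfaces, and lemma
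\ref{l3.1} below is a form of their argument (compare also \cite{CDJLZ}). Such
arguments cannot detect covers which are branched only along divisors invariant
under all the fibrations. For this reason one assumes in \cite{De} that the
complement of those divisors is simply connected. We make no such assumption.
Instead, we detect all these covers at once on a single rational curve, supplied
by a theorem of Koll\'ar \cite{Ko2}, and we propagate this information along the
sprays by maximizing a decomposition group. A related device, testing covers on
a subvariety, appears in \cite{GK}.

\begin{remark}
We obtain nothing for sextic double solids, where potential density itself
appears to be open. Nor do we prove the Hilbert property over the original
field, since Koll\'ar's curve is only known to exist over an extension.
\end{remark}

Sections 2--4 contain the proof of theorem \ref{t1.2}. In \S5 we prove theorem
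\ref{t1.4}, and in \S6 we go through the classification of Fano threefolds.

\section{Preliminaries}

Let $G$ be a finite group and $T\to S$ a $G$-torsor over a $k$-variety; we do
not require $T$ to be connected. The fibre over $y\in S(k)$ defines a
homomorphism $\Gal(\kb/k)\to G$ up to conjugation. Its image $D_y$ is the
{\em decomposition group} at $y$. For a subgroup $H\subset G$,
\begin{equation}\label{lift}
 y \text{ lifts to a $k$-point of } T/H
 \iff D_y \text{ is conjugate to a subgroup of } H.
\end{equation}

Besides Hilbert's theorem for $\P^1$ and the purity of the branch locus, we use
three results. By Faltings \cite{Fa}, a curve of genus at least two has finitely
many points over a number field. By Merel \cite{Me}, for every $d$ there is an
integer $m(d)>0$ which annihilates the rational torsion points of all elliptic
curves over all number fields of degree at most $d$. The third result is the
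following; here $\pi_1$ is the \'etale fundamental group.

\begin{theorem}\label{t2.1}
{\rm (Koll\'ar \cite{Ko2})}
Let $Y$ be a smooth projective rationally connected variety over an
algebraically closed field of characteristic zero. Let $U\subset Y$ be open and
let $y_0\in U$. Then there are an open set $0\in V\subset\A^1$ and a morphism
$f\colon V\to U$ such that $f(0)=y_0$ and $\pi_1(V,0)\to\pi_1(U,y_0)$ is
surjective.
\end{theorem}

In the next definition the ground field $F$ is $k$ or $\kb$. We write $K=F(Y)$
and denote by $\eta\in Y(K)$ the generic point. The tangent space of $Y_K$ at
$\eta$ is the space $\Der_F(K)$ of rational vector fields on $Y$.

\begin{definition}\label{def1}
Let $Y$ be a smooth projective variety over $F$. A {\em curve spray} on $Y$
consists of a smooth projective curve $E$ over $K$, a point $o\in E(K)$, and a
$K$-morphism $s\colon E\to Y_K$ with $s(o)=\eta$ and $ds_o\ne0$. We require one
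of the following:
\begin{itemize}
\item[(i)] $E$ has genus zero, or
\item[(ii)] $E$ has genus one, and the elliptic curve $(E,o)$ has a point
$\tau\in E(K)$ of infinite order.
\end{itemize}
A nonzero vector $\xi\in\Der_F(K)$ in the image of $ds_o$ is a {\em velocity} of
the spray. A finite family of curve sprays is {\em generating} if its velocities
$\xi_1,\dots,\xi_l$ and their iterated Lie brackets span $\Der_F(K)$ over $K$.
\end{definition}

By the Leibniz rule, this span is the smallest $K$-subspace which contains the
$\xi_j$ and is closed under brackets. Hence it does not depend on the choice of
the velocities.

Given a generating family, we can spread it out over a dense open set
$U\subset Y$ so that the following hold.
\begin{itemize}
\item[(U1)] Each $E_j$ is a smooth projective family of geometrically connected
curves $E_{j,y}$ $(y\in U)$, with a section $o_j$ and, in genus one, a section
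$\tau_j$.
\item[(U2)] Each $s_j\colon E_j\to Y$ is a morphism, and $s_j\circ o_j$ is the
inclusion of $U$.
\item[(U3)] Each $\xi_j$ is a regular vector field on $U$ without zeros, and
$\xi_j(y)$ spans the image of the differential of $s_j|_{E_{j,y}}$ at $o_j(y)$.
\item[(U4)] The $\xi_j$ and their iterated brackets span $T_yY$ for every
$y\in U$.
\end{itemize}
We call such a set $U$ {\em adapted} to the family.

Most of our sprays come from fibrations. A {\em fibration of genus $\le1$} on an
$n$-dimensional $\kb$-variety $Y$ is a dominant rational map
$\phi\colon Y\dashrightarrow B$, with $\dim B=n-1$, such that all irreducible
components of a general fibre have geometric genus at most one.

\begin{proposition}\label{p2.3}
A fibration $\phi$ of genus $\le1$ on a smooth projective $\kb$-variety $Y$
determines a curve spray whose velocity spans the kernel of $d\phi$.
\end{proposition}

\begin{proof}
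Let $K_0$ be the algebraic closure of $\kb(B)$ in $K=\kb(Y)$. Then $K$ is the
function field of a smooth projective curve $\Gamma$ over $K_0$ of genus at most
one. As $Y$ is projective, the generic point of $Y$ extends to a morphism
$\Gamma\to Y_{K_0}$. Let $s\colon E=\Gamma_K\to Y_K$ be its base change, and let
$o\in\Gamma(K)$ be the generic point of $\Gamma$. Then $s(o)=\eta$, and the image
of $ds_o$ is the line $\Der_{K_0}(K)=\ker d\phi$.

Suppose that the genus is one. Choose a divisor $\Delta$ on $\Gamma$ of degree
$d>0$, and put
\[
 \tau=[\Delta-d\,o]\in\Pic^0(\Gamma)(K)\simeq E(K).
\]
This is the image of the generic point under a nonconstant morphism
$\Gamma\to\Pic^0(\Gamma)$, so it is not algebraic over $K_0$. All torsion points
of $\Pic^0(\Gamma)$ are algebraic over $K_0$. Hence $\tau$ has infinite order.
\end{proof}

\section{Specialization and transversality along sprays}

We first examine how a decomposition group changes when a rational point moves
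along one curve. Let $E^\circ$ be a dense open subset of a smooth projective
curve $E$. A connected finite \'etale cover $C\to E^\circ$ will be called
{\em unramified over $E$} if the induced map from the smooth completion
$\overline C$ to $E$ is \'etale.

\begin{lemma}\label{l3.1}
Let $E$ be a smooth projective curve over $k$ and let $o\in E(k)$. Assume that
$E$ has genus zero, or that $(E,o)$ is an elliptic curve with a point
$\tau\in E(k)$ of infinite order. Let $T$ be a $G$-torsor over an open
neighborhood $E^\circ$ of $o$. Then infinitely many $e\in E^\circ(k)$ have the
following property.
\begin{itemize}
\item[$(*)$] If $H\subset G$ is a subgroup and $e$ lifts to a $k$-point of a
connected component $C$ of $T/H$, then $C$ is unramified over $E$ and $o$ also
lifts to a $k$-point of $C$.
\end{itemize}
For every such $e$, the group $D_o$ is conjugate to a subgroup of $D_e$.
\end{lemma}

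\begin{proof}
There are finitely many pairs $(H,C)$. We may disregard those for which $C$ has
no $k$-point. The remaining curves $C$ are geometrically connected.

If $E$ has genus zero then $E\simeq\P^1$. By Hilbert's theorem, infinitely many
$e$ lift only to components of degree one. These points satisfy $(*)$.

Let $E$ have genus one, and consider the points $e=\nu\,|G|!\,\tau$ for
$\nu=1,2,\dots$. If $\overline C\to E$ is ramified then $\overline C$ has genus
at least two, so only finitely many of these points lift to $C$. Discard them,
as well as those outside $E^\circ$.

Suppose that $\overline C\to E$ is \'etale, of degree $\delta\le|G|$. After
choosing an origin in $\overline C(k)$, this map is an isogeny followed by a
translation. The dual isogeny shows that the image of $\overline C(k)$ is a coset
of a subgroup containing $\delta E(k)$. Since $e\in\delta E(k)$, this coset
contains $o$ whenever it contains $e$. This proves $(*)$.

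The last assertion follows from $(*)$ with $H=D_e$ and from \eqref{lift}.
\end{proof}

For the rest of this section $Y$ is a smooth projective $k$-variety with a
generating family of curve sprays, and $U$ is an adapted open set. A set
$\Sigma\subset U(k)$ is {\em stable} if, for every $y\in\Sigma$ and every $j$,
there are infinitely many $e\in E_{j,y}(k)$ with $s_j(e)\in\Sigma$.

\begin{lemma}\label{l3.2}
{\rm (a)} If $Z$ is a nonempty reduced closed subscheme of $U$, or of $U_\C$,
whose ideal sheaf is preserved by all $\xi_j$, then $\dim Z=\dim Y$.

{\rm (b)} Every nonempty stable set is Zariski dense in $Y$.
\end{lemma}

\begin{proof}
(a) The ideal is also preserved by all iterated brackets. These are therefore
tangent to $Z$ at any smooth point of $Z$, and (U4) applies.

(b) Let $Z$ be the closure of $\Sigma$ in $U$, and let $g$ be a local section of
its ideal. For $y\in\Sigma$, the irreducible curve $E_{j,y}\cap s_j^{-1}(U)$ has
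infinitely many points which map to $Z$, so all of it maps to $Z$. By (U3) the
function $\xi_jg$ vanishes at $y$ if it is defined there. Hence $\xi_jg$ vanishes
on $Z$, and we conclude by (a).
\end{proof}

The next lemma says that the sprays see all the ramification which occurs over
$U$. Let $\rho\colon Y'\to U$ be a finite surjective morphism from a normal
variety, and let $U^\rho\subset U$ be the largest open set over which $\rho$ is
\'etale. Take $y'\in Y'$ over a point $y\in U^\rho$, and pull $\rho$ back by
$s_j$ to a finite \'etale cover of $E_{j,y}\cap s_j^{-1}(U^\rho)$. The connected
component of this cover which contains $(o_j(y),y')$ is the {\em $j$-th lift
through $y'$}.

\begin{lemma}\label{l3.3}
Suppose that for every $j$ there is a Zariski dense set of points $y'\in Y'(\C)$
such that the $j$-th lift through $y'$ is unramified over $E_{j,\rho(y')}$. Then
$\rho$ is unramified in codimension one.
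\end{lemma}

\begin{proof}
We work over $\C$. Fix $j$, and form the $j$-th lift through the generic point
of $Y'$. It is a connected smooth curve over $\C(Y')$ with a rational point, so
it is geometrically connected. Its smooth completion spreads out to a smooth
projective family of connected curves, finite over the pullback of $E_j$, on a
dense open set $W_j\subset Y'$. After shrinking $W_j$, the fibres are the
completions of the $j$-th lifts. Their genus and their degree are constant. By
the Riemann--Hurwitz formula and the hypothesis, the $j$-th lift through
{\em every} point of $W_j$ is unramified.

Assume that $\rho$ has ramification index $\varepsilon\ge2$ along a prime divisor
$R\subset Y'$, and put $B=\rho(R)$. By lemma \ref{l3.2}(a), some $\xi_j$ is
transverse to $B$ at its general point. Choose a general point $b'\in R$ and put
$b=\rho(b')$. There are holomorphic coordinates $w$ at $b'$ and $z$ at $b$ in
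which
\[
 \rho(w_1,w_2,\dots,w_n)=(w_1^\varepsilon,w_2,\dots,w_n),
\]
and the complement of $U^\rho$ near $b$ is $B=\{z_1=0\}$.

By transversality, $t=z_1\circ s_j$ is a fibre coordinate on $E_j$ near $o_j(b)$.
Hence there is $r>0$ such that, for all $y$ close to $b$, the disc $\{|t|<r\}$ in
$E_{j,y}$ contains $o_j(y)$ and is mapped by $s_j$ into the chart. Let
$y'\notin R$ be close to $b'$. Over the punctured disc $\{0<|t|<r\}$, the $j$-th
lift through $y'$ contains the connected cover $w_1^\varepsilon=t$. So this lift
is ramified at $t=0$. The points $y'$ in question form a nonempty set which is
open in the classical topology. This set meets $W_j$, a contradiction.
\end{proof}

\section{The irreducibility theorem}

\begin{theorem}\label{t4.1}
Let $Y$ be a smooth projective $k$-variety with a generating family of curve
sprays and an adapted open set $U$. Let $f\colon V\to U$ be a $k$-morphism from
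an open set $0\in V\subset\A^1$ such that
\begin{itemize}
\item[(i)] $\pi_1(V_{\kb})\to\pi_1(U_{\kb})$ is surjective, and
\item[(ii)] $\tau_j(f(0))$ has infinite order for every spray of genus one in
the family.
\end{itemize}
Then for every finite Galois extension $L/k(Y)$, with group $G$, the points
$y\in Y(k)$ at which the corresponding cover is \'etale and $D_y=G$ are Zariski
dense. In particular, $Y$ has the Hilbert property over $k$.
\end{theorem}

\begin{proof}
Put $m=m([k:\Q])$. Let $U'\subset U$ be the open set on which
$m\tau_j\ne o_j$ for all sprays of genus one. It contains $f(0)$ by (ii). By
Merel's theorem, $\tau_j(y)$ has infinite order for every $y\in U'(k)$. Thus
lemma \ref{l3.1} applies to each of the curves $E_{j,y}$ with $y\in U'(k)$.

Let $T\to U$ be the normalization of $U$ in $L$. Denote by $N\subset G$ the
subgroup generated by the inertia groups of all prime divisors of $T$. It is
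normal. By purity, $T/N\to U$ is \'etale, so it is a connected $G/N$-torsor.

\smallskip
{\em Step 1: The unramified quotient.}
Let $\Sigma_0$ be the set of points of $U'(k)$ whose decomposition group in
$T/N$ is all of $G/N$. Both $V$ and $U$ are geometrically connected, so (i)
implies that $\pi_1(V)\to\pi_1(U)$ is surjective. Hence $f^*(T/N)$ is connected.
By Hilbert's theorem it has a connected fibre over some $k$-point of the
nonempty open set $f^{-1}(U')$. Therefore $\Sigma_0\ne\emptyset$.

For $y\in\Sigma_0$, apply lemma \ref{l3.1} to the pullback of $T/N$ to
$E_{j,y}\cap s_j^{-1}(U')$. Its last assertion shows that $\Sigma_0$ is stable.
By lemma \ref{l3.2}(b), $\Sigma_0$ is Zariski dense.

\smallskip
{\em Step 2: A maximal decomposition group.}
Let $U''\subset U'$ be a dense open set over which $T$ is \'etale. By step 1
there are points $y\in U''(k)$ with $D_yN=G$. Among the groups $D_y$ at such
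points choose one, $D$, of maximal order. Let $\Sigma$ be the nonempty set of all
$y\in U''(k)$ for which $D_y$ is conjugate to $D$.

Take $y\in\Sigma$ and an index $j$. Apply lemma \ref{l3.1} to the pullback of $T$
to $E_{j,y}\cap s_j^{-1}(U'')$, and let $e$ be one of the infinitely many points
with property $(*)$. The group $D_{s_j(e)}$ contains a conjugate of $D$. Hence
it surjects onto $G/N$, and by maximality it is conjugate to $D$. This shows that
$\Sigma$ is stable, and so it is Zariski dense.

\smallskip
{\em Step 3: The group $D$ contains the inertia.}
Consider $\rho\colon Y'=T/D\to U$. The scheme $Y'$ is normal and integral. By
\eqref{lift} it has a $k$-point, so it is geometrically integral.

Let $y$, $j$ and $e$ be as in step 2. By \eqref{lift}, $s_j(e)$ lifts to a
$k$-point of $Y'$. Now use $(*)$ with $H=D$. It yields a point $y'\in Y'(k)$ over
$y$ such that the $j$-th lift through $y'$ is unramified over $E_{j,y}$. For each
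fixed $j$ these points $y'$ project onto the dense set $\Sigma$. As $\rho$ is
finite and $Y'$ is geometrically integral, they are Zariski dense in $Y'_\C$.

By lemma \ref{l3.3}, $\rho$ is unramified in codimension one. If $I$ is the
inertia group of a prime divisor of $T$, then $\rho$ has ramification index
$[I:I\cap D]$ along the image of this divisor in $Y'$. Hence $I\subset D$ for all
such $I$, that is, $N\subset D$. Since $DN=G$, we obtain $D=G$. So $\Sigma$ is
the required dense set.

\smallskip
Finally, let $\pi_i\colon Y_i\to Y$ be finitely many dominant generically finite
morphisms of degree at least two, with $Y_i$ integral. Choose $L$ containing all
the fields $k(Y_i)$. Over a dense open subset of $Y$ we have $Y_i=T/H_i$ for
proper subgroups $H_i\subset G$. By \eqref{lift}, no point of $\Sigma$ in this
open set lifts to any $Y_i(k)$. Thus $Y(k)$ is not thin.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.2}]
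After a finite extension of $k$, the sprays and an adapted open set $U$ are
defined over $k$. Choose a dominant generically finite rational map
$U\dashrightarrow\A^n$. The preimages of general $k$-points form a Zariski dense
set of closed points of $U$ whose degree over $\Q$ is bounded by some $d$. Each
locus $\{m(d)\tau_j=o_j\}$ is a proper closed subset of $U$. Hence one of these
points lies outside all of them. By Merel's theorem we obtain a point
$y_0\in U(\kb)$ at which all $\tau_j$ have infinite order.

Theorem \ref{t2.1} provides a morphism $f\colon V\to U_{\kb}$ with $f(0)=y_0$
which is surjective on fundamental groups. It is defined over a finite extension
$k'$ of $k$, and theorem \ref{t4.1} applies over $k'$.
\end{proof}

\begin{proof}[Proof of corollary \ref{c1.3}]
The rational map $s\colon Y_\C\times\A^r\dashrightarrow Y_\C$ is defined over a
finitely generated $\kb$-algebra. Specializing at a general $\kb$-point, we may
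assume that it is defined over $\kb$. For general $y$ the map $s(y,\cdot)$ is
dominant, so $Y_{\kb}$ is unirational and hence rationally connected.

Over $K=\kb(Y)$ we get a rational map $\A^r_K\dashrightarrow Y_K$ which sends $0$
to $\eta$ and is submersive there. Restrict it to $n=\dim Y$ lines through the
origin whose tangent vectors have independent images. The restrictions extend to
morphisms $\P^1_K\to Y_K$, and these form a generating family of curve sprays.
\end{proof}

\section{Fano manifolds of Picard number one}

In this section we work over $\kb$. Fano manifolds are rationally connected
\cite{Ca1}, \cite{KMM}. To prove theorem \ref{t1.4} it therefore suffices to find
generating families. The following lemma reduces this to a question of general
position.

\begin{lemma}\label{l5.1}
Let $X$ be a Fano manifold of Picard number one and dimension $n\ge2$. Suppose
that for every closed set $Z\subset X$ of codimension at least two there is a
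fibration of genus $\le1$ on $X$ such that the closure of its general fibre is
disjoint from $Z$. Then $X$ has a generating family of curve sprays.
\end{lemma}

\begin{proof}
By proposition \ref{p2.3}, each fibration of genus $\le1$ gives a curve spray.
Consider the smallest $K$-subspace of $\Der_{\kb}(K)$ which contains all their
velocities and is closed under brackets. It has finite dimension, so it is
generated by finitely many of the velocities. It is the generic stalk of a
saturated subsheaf $0\ne\cF\subset T_X$. We must show that $\cF=T_X$.

Suppose that $T_X/\cF$ has rank $q$, where $1\le q\le n-1$, and let $M$ be its
determinant. The quotient map gives a nonzero section of $\Omega^q_X\otimes M$.
The bundle $M$ is not trivial, because $H^0(X,\Omega_X^q)=0$ on a Fano manifold.
Its inverse is not ample, by the Kodaira--Akizuki--Nakano vanishing theorem.
Since $\Pic X\simeq\mathbb Z$, it follows that $M$ is ample.

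Let $Z$ be the set where $T_X/\cF$ is not locally free. It has codimension at
least two, and $\cF$ is a regular foliation on $X\setminus Z$. By hypothesis there
is a nonconstant morphism $\gamma\colon C\to X\setminus Z$ from a smooth complete
curve which is tangent to $\cF$, namely the normalization of a component of a
general fibre. Over $\C$, the transition functions of $M$ in foliation charts are
constant along the leaves. Hence $\gamma^*M$ has locally constant transition
functions, and its degree is zero. This contradicts the ampleness of $M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t1.4}]
In all three cases $X$ is a Fano manifold of Picard number one; in (b) and (c)
this follows from the Lefschetz theorem. Fix a closed set $Z\subset X$ of
codimension at least two. We construct the fibration required by lemma
\ref{l5.1}.

\smallskip
{\em Case (a).}
The bundle $\cV$ is globally generated of rank $n-1>\dim Z$. Hence the zero
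scheme of a general section $\sigma$ is disjoint from $Z$ and is smooth of
dimension one. It is nonempty since $c_{n-1}(\cV)\ne0$. By adjunction its
canonical bundle is trivial, so its components have genus one. These properties
hold for all sections in a Zariski open neighborhood of $\sigma$.

Choose a zero $x_0$ of $\sigma$. Let $W\subset H^0(X,\cV)$ be spanned by $\sigma$
and by $n-1$ sections which form a basis of $\cV_{x_0}$. Define
\[
 \phi\colon X\dashrightarrow\P(W)\simeq\P^{n-1},\qquad
 \phi(x)=\ker(W\to\cV_x).
\]
This map is regular at $x_0$, and its fibre over $[\sigma']$ is an open subset of
the zero set of $\sigma'$. The fibre through $x_0$ has dimension one, so $\phi$ is
dominant. Its general fibre has the required properties.

\smallskip
{\em Case (b).}
The quartic $X$ contains a line $\ell\not\subset Z$. Indeed, for $n=3$ it contains
infinitely many lines, and for $n\ge4$ it is covered by lines (\cite{Ko1}, \S V.4).
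As in \cite{HT}, let $\phi\colon X\dashrightarrow\P^{n-1}$ be the projection from
$\ell$. The points of $\P^{n-1}$ are the planes $\Pi\supset\ell$, and for general
$\Pi$ we have $\Pi\cap X=\ell+C_\Pi$ with $C_\Pi$ a plane cubic.

If $C_\Pi$ passes through a point $x\in\ell$, then $\Pi\cap X$ is singular at $x$,
so $\Pi$ lies in the tangent hyperplane to $X$ at $x$. Hence a general $C_\Pi$
avoids any given finite subset of $\ell$, in particular $Z\cap\ell$. Thus $C_\Pi$
does not contain $\ell$, and $\phi$ is a fibration of genus $\le1$. Since
$\dim\phi(Z\setminus\ell)\le n-2$, a general $C_\Pi$ also avoids
$Z\setminus\ell$.

\smallskip
{\em Case (c).}
Here $X$ is a smooth hypersurface
\[
 w^2=g(x_1,\dots,x_n,z)
 \quad\text{in}\quad \P(1,\dots,1,2,3),
\]
where $z$ and $w$ have weights $2$ and $3$, and $g=z^3+\cdots$ has weighted degree
$6$ (\cite{IP}, \S3.2). The divisor $R=\{w=0\}$ is reduced, and it is a triple
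cover of the space $\P^{n-1}$ with coordinates $x$. Choose a point
$p\in R\setminus Z$ at which this cover is \'etale.

After a linear change of $x$, the point $p$ lies over $(0:\dots:0:1)$. After
subtracting a quadratic form in $x$ from $z$, the function $z/x_n^2$ restricted to
$R$ vanishes to second order at $p$. Then $g$ contains none of the monomials
$x_n^6$ and $x_n^5x_i$ $(i<n)$. Consequently
\[
 \phi=(x_1:\dots:x_{n-1}:z)\colon X\dashrightarrow\P(1,\dots,1,2)
\]
is regular outside the single point $p$.

The closure of the fibre over a general point $(a:c)$, $a=(a_1,\dots,a_{n-1})$, is
obtained by substituting $(x_1,\dots,x_n,z)=(ta,u,ct^2)$. It has the equation
\[
 w^2=t^2\,h(t,u),
\]
where $h$ is a nonzero binary quartic form. So $\phi$ is a fibration of genus
$\le1$. The closure of a general fibre is the union of this fibre and $p$. It
avoids $Z$, because $p\notin Z$ and $\dim\phi(Z)\le n-2$.
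\end{proof}

\section{Fano threefolds}

We prove theorem \ref{t1.1}. The potential Hilbert property depends only on the
birational class of $X_{\kb}$, and it holds if $X_{\kb}$ is rational. We therefore
work over $\kb$ and use the classification of Iskovskikh, Mori and Mukai
\cite{IP}, \cite{MM}, \cite{Mu}. By the tables in chapter 12 of \cite{IP}, a smooth
Fano threefold which is not rational belongs to the following list, where
families of higher Picard number carry their Mori--Mukai labels.
\begin{itemize}
\item[(A)] The del Pezzo threefolds $V_1$, $V_2$, $V_3$ of degree $1$, $2$, $3$,
and the families 2-1, 2-3, 2-5, 2-11, which are blow-ups of these.
\item[(B)] The threefolds of Picard number one, index one and genus
$g\in\{2,3,4,5,6,8\}$. The case $g=2$ is the sextic double solid.
\item[(C)] The families 2-2, 2-6, 2-8 and 3-1.
\end{itemize}

\subsection{Del Pezzo threefolds}
The double Veronese cone $V_1$ is covered by theorem \ref{t1.4}(c). On $V_2$ and
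$V_3$ we have $-K_X=2H$ with $H$ ample and base point free, so theorem
\ref{t1.4}(a) applies to $\cV=\cO(H)^{\oplus2}$. This settles (A).

\subsection{Threefolds of index one}
Quartics are covered by theorem \ref{t1.4}(b). In each of the other cases in (B)
with $g\ge3$ we exhibit a morphism
\[
 \psi\colon X\to\Gr(2,r),\qquad \psi^*\cO(1)\simeq\cO(-K_X).
\]
Such a morphism is finite. Recall that $\Gr(2,4)$ is the smooth quadric $Q^4$,
which contains the smooth quadric $Q^3$ as a hyperplane section.

If $g=3$ and $X$ is not a quartic, then $X$ is a double cover of $Q^3$, and this
cover is $\psi$.

If $g=4$, then $X$ is the complete intersection of a quadric $Q$ and a cubic in
$\P^5$. As $X$ is smooth, it misses the vertex of $Q$, so the vertex is empty or a
point. Projection from the vertex maps $X$ to $Q^4$ or to $Q^3$.

If $g=5$, then $X$ is the complete intersection of three quadrics in $\P^6$. Their
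net has a singular member $Q$. Again $X$ misses the vertex of $Q$, so the vertex
is a point or a line. Projection from it maps $X$ to $Q^4$ or to $Q^3$.

If $g=6$, then $X$ is either the intersection of $\Gr(2,5)$ with a $\P^7$ and a
quadric, or a double cover of the threefold $\Gr(2,5)\cap\P^6$. If $g=8$, then
$X=\Gr(2,6)\cap\P^9$. In these cases $\psi$ is the evident map.

In all cases the linear span of $\psi(X)$ has dimension greater than $r-2$. Let
$\cV$ be the pullback by $\psi$ of the dual tautological bundle. It is globally
generated of rank two, with determinant $\cO(-K_X)$. Suppose that $c_2(\cV)=0$.
Then a general section has no zeros, which gives an exact sequence
\[
 0\longrightarrow\cO_X\longrightarrow\cV\longrightarrow\cO(-K_X)\longrightarrow0 .
\]
It splits, since $H^1(X,\cO(K_X))=0$. Thus $\cV$ has a trivial quotient, which
means that all the lines $\psi(x)\subset\P^{r-1}$ pass through one point. These
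lines form a linear space of dimension $r-2$ in $\Gr(2,r)$, a contradiction. Hence
$c_2(\cV)\ne0$, and theorem \ref{t1.4}(a) applies.

\subsection{Higher Picard number}
For each family in (C) we give three fibrations of genus $\le1$ whose fibres have
linearly independent tangent directions at a general point. Proposition \ref{p2.3}
and theorem \ref{t1.2} then finish the proof.

{\em Family 3-1} consists of double covers of $(\P^1)^3$ branched along a divisor
of degree $(2,2,2)$. Take the three projections to $\P^1\times\P^1$. Their general
fibres are double covers of $\P^1$ branched at two points.

{\em Family 2-2} consists of double covers of $\P^1\times\P^2$ branched along a
divisor of degree $(2,4)$. Take the projection to $\P^2$, and the two maps to
$\P^1\times\P^1$ obtained by projecting $\P^2$ from two general points. Their
general fibres are double covers of $\P^1$ branched at two and at four points,
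respectively.

{\em Family 2-8} consists of double covers of the blow-up of $\P^3$ at a point,
branched along an anticanonical divisor. They are birational to double covers of
$\P^3$ branched along a quartic. Take the projections of $\P^3$ from three general
points. Their general fibres are again double covers of lines with at most four
branch points.

{\em Family 2-6} consists of divisors of degree $(2,2)$ in $\P^2\times\P^2$ and of
double covers of the flag threefold in $\P^2\times\P^2$. In both cases there is a
finite morphism $(\psi_1,\psi_2)\colon X\to\P^2\times\P^2$, with each $\psi_i$
surjective, which pulls $\cO(1,1)$ back to $\cO(-K_X)$. For a general pair of lines
$\ell_1,\ell_2\subset\P^2$, the curve $\psi_1^{-1}(\ell_1)\cap\psi_2^{-1}(\ell_2)$
is smooth with trivial canonical bundle. Hence, for general points
$a_1,a_2\in\P^2$, projecting the two factors from $a_1$ and $a_2$ gives a fibration
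$X\dashrightarrow\P^1\times\P^1$ of genus $\le1$.

At a general point $x$ the kernels of $d\psi_1$ and $d\psi_2$ are distinct lines in
$T_xX$. Let $v\in T_xX$ lie outside their span, and choose $a_i$ on the line through
$\psi_i(x)$ in the direction $d\psi_i(v)$. Then the fibre through $x$ has tangent
direction $v$. So the direction at $x$ depends dominantly on $(a_1,a_2)$, and three
general pairs give independent directions. This completes the proof of theorem
\ref{t1.1}. \qed

\smallskip
We close with two questions. A smooth sextic double solid is not birational to an
elliptic fibration (see \cite{CP}). However, a curve spray need not come from a
fibration.

\begin{problem}
Does a smooth sextic double solid over $\kb$ have a generating family of curve
sprays?
\end{problem}

An affirmative answer would remove the exception in theorem \ref{t1.1}. The second
question is a weak form of one raised in \cite{KM}, where sprays of genus zero are
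required.

\begin{problem}
Does every smooth projective unirational variety over $\kb$ have a generating
family of curve sprays?
\end{problem}

\end{document}
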